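\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainThm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\fsub}{f_{\mathrm{sub}}}
\newcommand{\KL}{\mathbf{KL}}
\newcommand{\HH}{\mathrm H}
\newcommand{\LL}{\mathbf L}
\newcommand{\Adm}{\mathrm{Pr}^k_{\Z}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ep}{\varepsilon}

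\title[Simple modules in orthosymplectic duality]
{Spectral flow and simple modules in orthosymplectic Feigin--Semikhatov duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fasquel and Nakatsuka classified the simple modules of the exceptional $\W$-algebra $\W_k(\so_{2n+1},\fsub)$ and of its dual $\W_\ell(\osp_{2|2n})$, and related the weight modules of the two sides by block-wise equivalences. We give short proofs of these theorems. The top space of a simple module is described by an even polynomial with two marked roots, and spectral flow moves one pair of roots. The pigeonhole principle, applied to the roots modulo $\Z$, shows that the list of simple modules is complete. The equivalences, and with them the classification for the superalgebra, come from comparing powers of $z$ on Heisenberg vacuum spaces.
\end{abstract}

\maketitle

\section{Introduction}

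Quantum Hamiltonian reduction turns an affine vertex superalgebra $V^k(\g)$ and an even nilpotent element $f\in\g$ into a $\W$-superalgebra $\W^k(\g,f)$ \cite{KRW,KW}. Different reductions are related by dualities. The oldest, due to Feigin and Frenkel \cite{FF}, identifies the principal $\W$-algebras of Langlands dual Lie algebras. Feigin and Semikhatov \cite{FS} predicted a relation between subregular $\W$-algebras and principal $\W$-superalgebras of type $A$. Creutzig, Genra and Nakatsuka \cite{CGN} proved it, along with its analogue for
\[
\W^k(\so_{2n+1},\fsub)\quad\text{and}\quad \W^\ell(\osp_{2|2n}),\qquad n\geq2 .
\]
The consequences for modules were worked out in type $A$ in \cite{CGNS}, following the $\mathcal N=2$ case \cite{FST,Sa}, and for the pair above by Fasquel and Nakatsuka \cite{FN}.

The paper \cite{FN} culminates in a classification of the simple modules at exceptional levels. On the subregular side, its proof starts from Zhu's algebra of the admissible affine vertex algebra \cite{AvE}. It enumerates the relevant admissible weights using the extended affine Weyl group, and bounds the number of modules for each weight by Losev's theorem on component groups \cite{Lo}. On the super side, it uses rationality, modular tensor categories, quantum dimensions and simple current extensions.

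In this paper we show that the completeness of both lists needs none of these tools. The only property of the simple quotient $\W_k(\so_{2n+1},\fsub)$ that enters our upper bound is that it is lisse.

\subsection{Results}
We prove the three main theorems of \cite{FN}. Throughout, the levels satisfy
\begin{equation}\label{levels}
\psi:=\ep^2:=k+2n-1\neq0,1,\qquad 2\psi(\ell+n)=1 .
\end{equation}

The first theorem is independent of the other two. We include it for completeness, and our proof only condenses the change of variables used in \cite{CGN,Fe,FN}.

\begin{MainThm}[Theorem \ref{thm:FF}]
The algebra $\W^k(\so_{2n+1},\fsub)$ embeds in the tensor product of $\W^k(\so_{2n+1})$ with a half-lattice vertex algebra. Under this embedding and the Wakimoto realization of $\W^\ell(\osp_{2|2n})$, the Feigin--Semikhatov duality is a restriction of the Feigin--Frenkel duality.
\end{MainThm}

Let $\KL_+^{[a]}$ and $\KL_-^{[a]}$ be the categories of weight modules of $\W^k(\so_{2n+1},\fsub)$ and $\W^\ell(\osp_{2|2n})$ with Heisenberg charges in $a+\Z$. Let $\HH^\pm_\lambda$ be the relative semi-infinite cohomology functors and $S_\theta$ the spectral flow twists.

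\begin{MainThm}[Theorem \ref{thm:equiv}]
Put $\lambda^+_\theta=\lambda-\theta\ep^{-1}$ for $\lambda\in\C$ and $\theta\in\Z$. Then
\[
\HH^+_{\lambda_\theta^+}\colon \KL_+^{[\lambda\ep]}\rightleftarrows\KL_-^{[\lambda_\theta^+/\ep]}\colon \HH^-_{\lambda_\theta^+}
\]
are mutually quasi-inverse equivalences. For $\theta_1,\theta_2\in\Z$ and $\lambda'=\lambda+\ep\theta_2$ there are natural isomorphisms
\[
\HH^+_{\lambda^+_{\theta_1}}\simeq \HH^+_{{\lambda'}^+_{\theta_1}}\circ S_{\theta_2},\qquad
S_{\theta_2-\theta_1}\circ\HH^+_{\lambda^+_{\theta_1}}\simeq\HH^+_{\lambda^+_{\theta_2}}.
\]
\end{MainThm}

In \cite{FN} the equivalence is obtained by adapting the proofs of \cite{CGNS}. We compute the functors directly on Heisenberg vacuum spaces, with the $Z$-operators of Lepowsky and Wilson \cite{LW}. Each functor keeps the vacuum space, shifts the charges and multiplies the $Z$-operators by a monomial in $z$. The theorem then amounts to three identities between monomials.

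The exceptional levels are
\begin{equation}\label{exceptional}
\psi=p/q,\qquad q\in\{2n-1,2n\},\quad p\geq q,\quad (p,q)=1 .
\end{equation}
Put $\bar q=2n-1$ if $q=2n-1$, and $\bar q=n$ if $q=2n$. For a dominant integral admissible weight $\lambda\in\Adm$, let $\LL_k(\lambda)$ be the reduction of the simple affine module $L_k(\lambda)$. Let $[\lambda]\in\{0,\frac12\}$ be the class of its coordinates modulo $\Z$, and set $\LL^-_\ell(\lambda)=\HH^+_{[\lambda]/\ep}(\LL_k(\lambda))$.

\begin{MainThm}[Theorems \ref{thm:sub} and \ref{thm:super}]
At the levels \eqref{exceptional},
\begin{align*}
\Irr\W_k(\so_{2n+1},\fsub)&=\{S_\theta\LL_k(\lambda)\mid\lambda\in\Adm,\ 0\leq\theta<\bar q\},\\
\Irr\W_\ell(\osp_{2|2n})&=\{S_\theta\LL^-_\ell(\lambda)\mid\lambda\in\Adm,\ 0\leq\theta<p\}.
\end{align*}
\end{MainThm}

Here is the argument for the first list. The top space of a simple module is a segment between two roots of an even polynomial of degree $2n$. Under repeated spectral flow the segment visits $q$ classes modulo $\Z$, while the classes of the other $2n-2$ roots stay fixed. Every class visited either lies in $\frac12\Z/\Z$ or contains one of these roots. Since $q\geq2n-1$, there is exactly enough room. The lengths of $n+1$ consecutive segments then turn out to be the affine Dynkin labels of $\lambda+\rho$ for some $\lambda\in\Adm$.

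The idea of following top spaces under spectral flow is Arakawa's, for the Bershadsky--Polyakov algebra \cite{A13}. Fasquel \cite{Fa} used it to settle the case $n=2$. Both works rely on explicit operator product expansions, which we replace with the Miura map. The algebras in Proposition \ref{prop:zhu} are of the kind studied by Smith, Bavula and Hodges \cite{Sm,Ba,Ho}. Their appearance reflects the $A_{2n-1}$ singularity of the subregular slice \cite{Sl}.

Like \cite{FN}, we take as known the coset theorem of \cite{CGN} and the simplicity of the modules $\LL_k(\lambda)$ \cite{AvE}. The latter serves only for the lower bound on the number of modules. No result of \cite{FN} is used.

\subsection{Outlook}
The counting in Proposition \ref{prop:upper} also shows that $\W_k(\so_{2n+1},\fsub)$ cannot be lisse if $\psi$ is irrational or has denominator greater than $2n$. For denominators below $2n-1$ there are more roots than classes to be filled, and it would be interesting to know how much the method still gives. We do not revisit the character formulae or the unitarity results of \cite{FN}.

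\subsection{Plan of the paper}
Sect.~\ref{sec:setting} fixes the setting, and Sect.~\ref{sec:FF} compares the two dualities. Spectral flow twists and the block-wise equivalence are treated in Sect.~\ref{sec:flow} and \ref{sec:equiv}. The classification occupies Sect.~\ref{sec:sub} and \ref{sec:super}. The first of these can be read directly after Sect.~\ref{sec:setting} and \ref{sec:flow}.

\section{The orthosymplectic dual pair}\label{sec:setting}

\subsection{$\W$-superalgebras}
Let $\g=\so_{2n+1}$, with Weyl group $W$. We identify $\h\simeq\h^*\simeq\C^n$ using an orthonormal basis $\epsilon_1,\dots,\epsilon_n$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_n$, and $\rho=(n-\frac12,\dots,\frac12)$. The subregular element $f=\fsub=\sum_{i\geq2}e_{-\alpha_i}$ has Jordan type $(2n-1,1,1)$. As in \cite{FN}, we use the even good grading $\g=\bigoplus\g_j$ defined by
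\[
\gamma=(n-1,n-1,n-2,\dots,1)\in\h .
\]
The roots of $\g_0$ are $\pm\alpha_1$.

By \cite{KW}, the algebra $\W^k=\W^k(\g,f)$ is freely generated by fields
\[
J=J^+,\quad W_2,W_4,\dots,W_{2n-2},\quad G^+,\quad G^-.
\]
For this grading their conformal weights are $1$, then $2,4,\dots,2n-2$, then $1$ and $2n-1$. The field $J$ is a Heisenberg field of level $\psi-1$, and we call the eigenvalues of $J_0$ \emph{charges}. The fields $G^\pm$ have charge $\pm1$, and the other generators have charge $0$. The Miura map \cite{KW} is a homomorphism of graded vertex algebras
\begin{equation}\label{miura}
\Upsilon\colon\W^k\to V^\tau(\g_0),\qquad \Upsilon(J)=\epsilon_1,\qquad
\tau(u,v)=\psi(u,v)-\tfrac12\tr_{\g_0}(\ad u\ad v).
\end{equation}

The superalgebra $\W^\ell(\osp_{2|2n})$ contains a Heisenberg field $J^-$ of level $1-\psi^{-1}$, again with integral charges. Simple quotients are written with a lower index. Isomorphisms of supermodules are allowed to reverse parity.

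\subsection{Duality}
Let $x,y$ be commuting Heisenberg fields of levels $1,-1$. Let $V_\Z$ and $V_{\sqrt{-1}\Z}$ be the lattice vertex superalgebras of $\Z x$ and $\Z y$. Write $(V^+,V^-)$ for the pair $\W^k(\so_{2n+1},\fsub)$, $\W^\ell(\osp_{2|2n})$, or for the pair of simple quotients.

\begin{theorem}[\cite{CGN}]\label{thm:CGN}
There is an isomorphism $V^-\simeq\Com(J^+-x,\,V^+\otimes V_\Z)$ sending $J^-$ to $x+\psi^{-1}(J^+-x)$.
\end{theorem}

\section{Comparison with the Feigin--Frenkel duality}\label{sec:FF}

Let $\pi$ be generated by orthogonal Heisenberg fields $h_1,\dots,h_n$ of level $\psi$, and $\pi_0$ by a field $h_0$ of level $-\psi$. For $\beta\in\h^*$ put $\beta(h)=\sum_{i\geq1}\beta_ih_i$. Let $\phi,\xi,\eta$ be further orthogonal Heisenberg fields of levels $1,1,-1$. Put $c=\xi+\eta$, and let $\Pi$ be the half-lattice vertex algebra generated by $\xi,\eta,e^{\pm c}$.

We use the following free field realizations \cite{FF,Gen,CGN}. For generic $\psi$, each image is the joint kernel of the screening operators $\int Y(e^{m},z)\,dz$ with the listed momenta $m$.
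\[
\begin{array}{l|l}
\text{realization}&\text{momenta}\\\hline
\W^k(\so_{2n+1},\fsub)\subset\Pi\otimes\pi&\xi,\quad c-\psi^{-1}\alpha_1(h),\quad-\psi^{-1}\alpha_i(h)\ \ (i\geq2)\\
\W^k(\so_{2n+1})\subset\pi&-\psi^{-1}\alpha_i(h)\ \ (i\geq1)\\
\W^\ell(\osp_{2|2n})\subset V_{\Z\phi}\otimes\pi_0\otimes\pi&\phi-h_0-h_1,\quad\check\alpha_i(h)\ \ (i\geq1)\\
\W^{\ell-1}(\symp_{2n})\subset\pi&\check\alpha_i(h)\ \ (i\geq1)
\end{array}
\]
In the first line $J^+=h_1-\eta$. The level $\ell-1$ in the last line is the Feigin--Frenkel dual of $k$, since $\symp_{2n}$ has dual Coxeter number $n+1$. For generic $\psi$, the momenta $-\psi^{-1}\alpha_i(h)$ and $\check\alpha_i(h)$ have the same kernel \cite[Chapter 15]{FBZ}. The resulting equality of the second and fourth images is the Feigin--Frenkel duality.

All four images have finite-dimensional graded pieces that vary continuously with $\psi\neq0$. Hence an inclusion between such families that holds for generic $\psi$ holds for all $\psi\ne0$; see \cite[Lemma 5.14]{CGN}.

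\begin{theorem}\label{thm:FF}
There is an embedding $\W^k(\so_{2n+1},\fsub)\hookrightarrow\Pi\otimes\W^k(\so_{2n+1})$. It induces the top row of a commutative diagram
\[
\begin{array}{ccc}
\Com(J^+-x,\,\W^k(\so_{2n+1},\fsub)\otimes V_\Z)&\hookrightarrow&V_\Z\otimes\pi_0\otimes\W^k(\so_{2n+1})\\[2pt]
\big\downarrow{\scriptstyle\text{Feigin--Semikhatov}}&&\big\downarrow{\scriptstyle\text{Feigin--Frenkel}}\\[2pt]
\W^\ell(\osp_{2|2n})&\hookrightarrow&V_\Z\otimes\pi_0\otimes\W^{\ell-1}(\symp_{2n})
\end{array}
\]
whose bottom row is the Wakimoto realization.
\end{theorem}

\begin{proof}
Put $\tilde h_1=h_1-\psi c$ and $\tilde h_i=h_i$ for $i\geq2$. These fields generate a copy $\tilde\pi$ of $\pi$. It commutes with the copy $\tilde\Pi$ of $\Pi$ generated by $J^+$ and $e^{\pm c}$, and $\Pi\otimes\pi=\tilde\Pi\otimes\tilde\pi$. The momenta in the first line of the table become $\xi$ and $-\psi^{-1}\alpha_i(\tilde h)$, $i\geq1$. Comparison with the second line gives the embedding.

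Next put $\tilde\phi=c+x$ and $\tilde h_0=x-J^++\psi c$. These fields have levels $1$ and $-\psi$, and are orthogonal to each other and to $J^+-x$. Therefore
\[
\Com(J^+-x,\,\tilde\Pi\otimes V_\Z)=V_{\Z\tilde\phi}\otimes\tilde\pi_0,
\qquad\text{and}\qquad \xi=\tilde\phi-\tilde h_0-\tilde h_1 .
\]
Dropping the tildes thus matches the kernels in the first line with those in the third. This identification is the map by which \cite{CGN} constructs the isomorphism of Theorem \ref{thm:CGN}. On $\pi$ it is the identification that gives the Feigin--Frenkel duality. Both vertical arrows are restrictions of this one map, so the diagram commutes.
\end{proof}

\section{Vacuum spaces and spectral flow twists}\label{sec:flow}

Let $V$ be a vertex superalgebra with a Heisenberg field $J$ of level $\kappa\neq0$. A \emph{weight module} is a $V$-module that is a direct sum of Fock modules for $J$. We assume that $V$ is a weight module with integral charges. For a weight module $M$ put
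\[
\Omega_a(M)=\{v\in M\mid J_0v=av,\ J_rv=0\text{ for }r>0\},\qquad\Omega(M)=\bigoplus_a\Omega_a(M).
\]
Then $M=\Omega(M)\otimes\C[J_{-1},J_{-2},\dots]$.

Let $u\in\Omega_m(V)$, so that $[J_r,Y(u,z)]=mz^rY(u,z)$. Set $E^\pm(z)=\exp\bigl(-\frac m\kappa\sum_{\pm r>0}J_rz^{-r}/r\bigr)$. Then $E^-(z)^{-1}Y(u,z)E^+(z)^{-1}$ commutes with $J_r$ for all $r\neq0$. As in \cite{LW}, it follows that
\begin{equation}\label{zeta}
Y(u,z)=E^-(z)\,\bigl(\zeta(u,z)\otimes1\bigr)\,E^+(z)
\end{equation}
for a series $\zeta(u,z)$ of operators on $\Omega(M)$. For $v\in\Omega(M)$, the series $\zeta(u,z)v$ is the component of $Y(u,z)v$ in $\Omega(M)$.

\begin{lemma}\label{lem:rec}
A bijection between the vacuum spaces of two weight modules that is linear, preserves charges and intertwines the operators $\zeta(u,z)$ extends uniquely to an isomorphism of modules. The same holds for two vertex superalgebras whose Heisenberg fields have the same level, and for modules over them.
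\end{lemma}

\begin{proof}
Extend the map linearly over $\C[J_{-1},J_{-2},\dots]$. The extension intertwines $J(z)$, and by \eqref{zeta} it intertwines $Y(u,z)$ for all $u\in\Omega(V)$. Every field of $V$ is a sum of normally ordered products of these fields and their derivatives.
\end{proof}

For $\theta\in\Z$ and any $V$-module $M$, the \emph{spectral flow twist} $S_\theta M$ is the space $M$ with the action \cite{Li}
\[
Y_{S_\theta M}(u,z)=Y_M\Bigl(z^{\theta J_0}\exp\Bigl(-\theta\sum_{r>0}\frac{J_r}{r}(-z)^{-r}\Bigr)u,\,z\Bigr).
\]
One has $S_\theta S_{\theta'}=S_{\theta+\theta'}$. The twist replaces $J_r$ by $J_r+\theta\kappa\delta_{r,0}$. So for a weight module $M$ and $u\in\Omega_m(V)$,
\begin{equation}\label{flow}
\Omega_{a+\theta\kappa}(S_\theta M)=\Omega_a(M),\qquad\zeta_{S_\theta M}(u,z)=z^{m\theta}\zeta_M(u,z).
\end{equation}

\section{Block-wise equivalence}\label{sec:equiv}

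\subsection{The functors}
Let $X,X'$ be direct sums of Fock modules for Heisenberg fields $B,B'$ of opposite nonzero levels. Write $\HH(X\otimes X')$ for the relative semi-infinite cohomology with respect to $B+B'$. It is concentrated in degree zero, and
\begin{equation}\label{FGZ}
\bigoplus_a\Omega_a(X)\otimes\Omega_{-a}(X')\xrightarrow{\ \simeq\ }\HH(X\otimes X'),\qquad v\otimes v'\mapsto[v\otimes v'];
\end{equation}
see \cite{FGZ} or \cite[Proposition 4]{CGNS}. The differential preserves the total oscillator degree. Hence the class of a cocycle is the class of its component in $\Omega(X)\otimes\Omega(X')$.

Following \cite{CGNS,FN}, consider the following modules over the vertex superalgebras $K^0_\pm$, with the indicated Heisenberg fields and vectors:
\[
\begin{array}{llll}
K_+^\lambda=V_\Z\otimes\pi^y_{\lambda y},& J^+_*=\ep y-x,&J^-=x-\ep^{-1}y,&e_r^\lambda=e^{rx+\lambda y},\\[2pt]
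K_-^\lambda=V_{\sqrt{-1}\Z}\otimes\pi^x_{\lambda x},& J^-_*=y-\ep^{-1}x,&J^+=\ep x-y,&e_r^\lambda=e^{ry+\lambda x}.
\end{array}
\]
In each row the two fields are orthogonal, and the level of $J^\pm_*$ is opposite to that of $J^\pm$. The module $K^\lambda_\pm$ is the direct sum over $r\in\Z$ of the Fock modules generated by the vectors $e^\lambda_r$. The vector $e_r^\lambda$ has parity $r$, $J^\pm_*$-charge $-r-\lambda\ep^{\pm1}$ and $J^\mp$-charge $r+\lambda\ep^{\mp1}$. Take the trivial cocycle on both lattices, and multiply $e_r^\lambda\in K_-^\lambda$ by $(-1)^{r(r-1)/2}$. Then
\begin{equation}\label{lattice}
Y(e^0_m,z)e^\lambda_r=(\pm z)^{\pm mr}e^\lambda_{m+r}+\text{terms containing oscillators}.
\end{equation}

Define $\HH^\pm_\lambda(M)=\HH(M\otimes K^\lambda_\pm)$, with respect to $J^\pm+J^\pm_*$. This is a module over the vertex superalgebra $\HH^\pm_0(V^\pm)$, whose Heisenberg field is the field $J^\mp$ of $K^0_\pm$.

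\begin{proposition}\label{prop:functor}
Let $M\in\KL_\pm^{[\lambda\ep^{\pm1}]}$. Then $\HH^\pm_\lambda(M)$ is a weight module, and $v\mapsto\tilde v=[v\otimes e^\lambda_r]$ gives bijections
\[
\Omega_{r+\lambda\ep^{\pm1}}(M)\xrightarrow{\ \simeq\ }\Omega_{r+\lambda\ep^{\mp1}}(\HH^\pm_\lambda(M))\qquad(r\in\Z).
\]
If $u\in\Omega_m(V^\pm)$ and $v\in\Omega_{r+\lambda\ep^{\pm1}}(M)$ has parity $|v|$, then $\tilde v$ has parity $|v|+r$ and
\begin{equation}\label{factor}
\zeta(\tilde u,z)\tilde v=(-1)^{m|v|}(\pm z)^{\pm mr}\,\bigl(\zeta(u,z)v\bigr)^{\sim}.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion is \eqref{FGZ}. For the second, note that $Y(\tilde u,z)\tilde v$ is the class of
\[
(-1)^{m|v|}\,Y(u,z)v\otimes Y(e^0_m,z)e^\lambda_r .
\]
Passing to cohomology discards the oscillators of $J^\pm$ and $J^\pm_*$. Passing to $\zeta$ discards those of $J^\mp$. By \eqref{lattice}, what remains is \eqref{factor}.
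\end{proof}

\subsection{Equivalence of categories}

\begin{theorem}\label{thm:equiv}
There are isomorphisms $\HH^\pm_0(V^\pm)\simeq V^\mp$ preserving the Heisenberg fields such that, for all $\lambda\in\C$, the functors
\[
\HH^+_\lambda\colon\KL_+^{[\lambda\ep]}\rightleftarrows\KL_-^{[\lambda/\ep]}\colon\HH^-_\lambda
\]
are mutually quasi-inverse. For $\theta\in\Z$ there are natural isomorphisms
\begin{equation}\label{natural}
\HH^+_{\lambda+\ep\theta}\circ S_\theta\simeq\HH^+_\lambda,\qquad S_\theta\circ\HH^+_\lambda\simeq\HH^+_{\lambda-\theta/\ep}.
\end{equation}
This holds both for the universal algebras and for their simple quotients.
\end{theorem}

Main Theorem 2 follows on replacing $\lambda$ by $\lambda^+_\theta$ or $\lambda^+_{\theta_1}$.

\begin{proof}
Write $J^++J^+_*=(J^+-x)+\ep y$. The two summands have levels $\psi$ and $-\psi$. By \eqref{FGZ} for this splitting, the homomorphism
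\[
\Com(J^+-x,\,V^+\otimes V_\Z)\to\HH^+_0(V^+),\qquad u\mapsto[u\otimes\mathbf 1],
\]
is bijective. Theorem \ref{thm:CGN} thus gives $V^-\simeq\HH_0^+(V^+)$. The two fields called $J^-$ agree, because they differ by the coboundary $\psi^{-1}(J^++J^+_*)$.

By Proposition \ref{prop:functor}, the composite $\HH^\mp_\lambda\HH^\pm_\lambda$ restores the vacuum space, its charges and its parity. It multiplies $\zeta$ by
\[
(-1)^{m|v|}(\pm z)^{\pm mr}\cdot(-1)^{m(|v|+r)}(\mp z)^{\mp mr}=1 .
\]
Lemma \ref{lem:rec}, applied to the algebras, gives $\HH_0^-(V^-)\simeq\HH^-_0\HH^+_0(V^+)\simeq V^+$. Applied to modules, it gives $\HH^\mp_\lambda\HH^\pm_\lambda\simeq\mathrm{id}$. All these maps are the identity on vacuum spaces, so they are compatible with one another and natural.

Finally let $v\in\Omega_{r+\lambda\ep}(M)$. By \eqref{flow} and \eqref{factor}, the functors in \eqref{natural} have the following effect. We omit the common sign $(-1)^{m|v|}$.
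\[
\begin{array}{l|l|l}
&\text{new charge of }v&\text{factor in }\zeta\\\hline
\HH^+_\lambda&r+\lambda/\ep&z^{mr}\\
\HH^+_{\lambda+\ep\theta}\circ S_\theta&(r-\theta)+(\lambda+\ep\theta)/\ep&z^{m(r-\theta)}z^{m\theta}\\
S_\theta\circ\HH^+_\lambda&r+\lambda/\ep+\theta(1-\ep^{-2})&z^{m\theta}z^{mr}\\
\HH^+_{\lambda-\theta/\ep}&(r+\theta)+(\lambda-\theta/\ep)/\ep&z^{m(r+\theta)}
\end{array}
\]
The first two rows agree, and so do the last two. Lemma \ref{lem:rec} gives \eqref{natural}.
\end{proof}

\section{Rational case: the subregular $\W$-algebra}\label{sec:sub}

\subsection{Zhu's algebra}
In this subsection and the next, $k$ is any noncritical level. Let $A$ be Zhu's algebra of $\W^k$. We use the same letter for a field and for its image in $A$, so that $[J,G^\pm]=\pm G^\pm$. Taking top spaces is a bijection from simple positively graded $\W^k$-modules to simple $A$-modules \cite{Zhu}. We need two facts that hold for every $\W$-algebra with an even good grading.

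\begin{itemize}
\item[(Z1)] $A$ is the finite $\W$-algebra $U(\g,f)$. Its associated graded algebra is the ring of functions on a slice $\mathcal S$ transversal to the orbit of $f$. This is the polynomial ring on the strong generators, graded by conformal weight. The center $Z$ of $U(\g)$ maps to the center of $A$, and the induced map on symbols is the restriction of invariant polynomials to $\mathcal S$ \cite{DK,GG,BG}.
\item[(Z2)] The map $A\to U(\g_0)$ induced by $\Upsilon$ is the finite Miura map \cite[Section 5]{Gen}. Up to a shift by a character of $\g_0$, it is the restriction to $U(\g,f)\subset U(\g_{\leq0})$ of the projection onto $U(\g_0)$.
\end{itemize}

We identify $Z$ with $\C[\h^*]^W$ by the Harish-Chandra isomorphism. Since $Z\subset U(\g_0)\oplus\g_{<0}U(\g)\g_{>0}$, the map in (Z2) restricts on $Z$ to a shifted Harish-Chandra projection. So there is $\varrho\in\h^*$ with $(\varrho,\check\alpha_1)=1$ such that $C\in Z$ acts by $C(\nu)$ on every $\g_0$-highest weight vector of weight $\nu-\varrho$. Reflecting in $\alpha_1$ shows that $C$ also acts by $C(\nu)$ on every $\g_0$-lowest weight vector of weight $\nu-\varrho+\alpha_1$.

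We say that these highest and lowest weight vectors have \emph{parameter} $\nu$. Put $T=J+\varrho_1\in A$. Since $G^\pm$ has charge $\pm1$, vectors of parameter $\nu$ satisfy
\begin{equation}\label{param}
G^+v=0,\quad Tv=\nu_1v\quad\text{(highest)},\qquad\quad G^-w=0,\quad Tw=(\nu_1+1)w\quad\text{(lowest)}.
\end{equation}
Set
\[
P_\nu(t)=\prod_{i=1}^n(t^2-\nu_i^2).
\]
Letting $\nu$ vary gives a polynomial $P\in Z[t]$ whose coefficients generate $Z$. We may therefore identify characters of $Z$ with even monic polynomials of degree $2n$.

\begin{proposition}\label{prop:zhu}
The algebra $A$ is generated by $Z$, $T$ and $G^\pm$. After rescaling $G^-$,
\[
G^-G^+=P(T),\qquad G^+G^-=P(T-1).
\]
\end{proposition}

\begin{proof}
Let $C_2,C_4,\dots,C_{2n}$ be free generators of $Z$ with symbols $\tr X^{2i}$. The differential of $\tr X^{2i}$ at $f$ is $Y\mapsto2i\tr(f^{2i-1}Y)$. It vanishes on $[\g,f]$, and it is nonzero for $i<n$ because $f^{2n-3}\neq0$. So for $i<n$ the restriction of $\tr X^{2i}$ to $\mathcal S$ has a nonzero linear term. By its degree, this term is a multiple of $W_{2i}$. Hence the ordered monomials in $T,C_2,\dots,C_{2n-2},G^-,G^+$ form a basis of $A$ compatible with the filtration.

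The element $C_{2n}$ has charge $0$ and degree $2n$, and $G^-G^+$ already has degree $2n$. Thus
\[
C_{2n}=c\,G^-G^++R(T,C_2,\dots,C_{2n-2})
\]
for a scalar $c$ and a polynomial $R$ of weighted degree at most $2n$. Put
\[
F(t,\nu)=C_{2n}(\nu)-R\bigl(t,C_2(\nu),\dots,C_{2n-2}(\nu)\bigr).
\]
This polynomial is $W$-invariant in $\nu$ and has degree at most $2n$. It is nonzero because the $C_{2i}$ are algebraically independent.

Evaluating on highest weight vectors gives $F(\nu_1,\nu)=0$. By $W$-invariance, $F$ is divisible by all $t\pm\nu_i$. Hence $F=c'P$ with $c'\neq0$, that is, $c\,G^-G^+=c'P(T)$. On a lowest weight vector $P(T)$ acts by $P_\nu(\nu_1+1)$, which is not identically zero. So $c\neq0$, and the first relation follows. It implies $G^+G^-G^+=P(T-1)G^+$. This gives the second relation, because $A$ is a domain by (Z1).
\end{proof}

Let $E$ be a finite-dimensional simple $A$-module with central character $P_E$. It contains a $T$-eigenvector $v$ killed by $G^+$, say with eigenvalue $a$. By Proposition \ref{prop:zhu}, $E$ has a basis $v,G^-v,\dots,(G^-)^{d-1}v$ with $T$-eigenvalues $a,a-1,\dots,b+1$, where $b=a-d$. The two relations, applied to the first and the last basis vector, give
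\[
P_E(a)=P_E(b)=0,\qquad a-b=\dim E\in\Z_{>0}.
\]
We call $(P_E,a,b)$ the \emph{data} of $E$, and also of the simple $\W^k$-module with top space $E$.

The universal $A$-module generated by a vector with central character $P_E$ and $T$-eigenvalue $a$, killed by $G^+$, has one-dimensional $T$-eigenspaces. So it has a unique simple quotient, and the pair $(P_E,a)$ determines $E$. In the same way, $E$ is a quotient of every nonzero $A$-module generated by a vector with central character $P_E$ and $T$-eigenvalue $b+1$, killed by $G^-$.

\subsection{Spectral flow of top spaces}

\begin{lemma}\label{lem:step}
Let $M$ be a simple $\W^k$-module such that $M$ and $S_1M$ are both ordinary, with data $(P_M,a,b)$ and $(P',a',b')$. Then
\[
a'=b+\psi,\qquad\frac{P'(t)}{t^2-a'^2}=\frac{P_M(t)}{t^2-b^2}.
\]
\end{lemma}

\begin{proof}
Write $P_M=P_\nu$ with $\nu_1=b$. Take a $\g_0$-module generated by a lowest weight vector $w$ of parameter $\nu$, and induce it to a graded $V^\tau(\g_0)$-module $X$. We view $X$ as a $\W^k$-module through $\Upsilon$. By \eqref{param}, the top space of $M$ is a quotient of $Aw$. Hence $M$ is a quotient of the submodule $\W^kw\subset X$, and the image $\bar w$ of $w$ is nonzero.

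Since $\Upsilon(J)=\epsilon_1$, the twist $S_1X$ is the restriction to $\W^k$ of the twist of the $V^\tau(\g_0)$-module $X$ by $\epsilon_1$. The latter replaces the modes as follows:
\[
(e_{\pm\alpha_1})_r\mapsto(e_{\pm\alpha_1})_{r\pm1},\qquad h_r\mapsto h_r+\tau(\epsilon_1,h)\delta_{r,0}\quad(h\in\h).
\]
By \eqref{miura}, $\tau(\epsilon_1,\cdot)=\psi\epsilon_1-\alpha_1$ on $\h$. So in $S_1X$ the vector $w$ is killed by all positive modes and by $(e_{\alpha_1})_0$, and its weight is
\[
(\nu-\varrho+\alpha_1)+(\psi\epsilon_1-\alpha_1)=(\nu+\psi\epsilon_1)-\varrho .
\]
It is therefore a highest weight vector of parameter $\nu+\psi\epsilon_1$.

Now $\bar w\in S_1M$ is killed by all positive modes of $\W^k$. As $S_1M$ is simple, $\bar w$ lies in its top space. By \eqref{param}, it is the vector of that space killed by $G^+$. Hence $a'=\nu_1+\psi$ and $P'=P_{\nu+\psi\epsilon_1}$.
\end{proof}

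\subsection{Classification of simple modules}
From now on $k$ satisfies \eqref{exceptional}. The set $\Adm$ consists of the dominant integral weights $\lambda$ with
\[
\lambda_1+\lambda_2\leq p-(2n-1)\quad(q=2n-1),\qquad\quad 2\lambda_1\leq p-2n\quad(q=2n).
\]
Equivalently, in terms of $\mu=\lambda+\rho$, the following $n+1$ numbers are positive integers:
\begin{equation}\label{labels}
2\mu_n,\quad\mu_{n-1}-\mu_n,\quad\dots,\quad\mu_1-\mu_2,\quad
\begin{cases}p-\mu_1-\mu_2&(q=2n-1),\\p-2\mu_1&(q=2n).\end{cases}
\end{equation}
We will also use the following two observations:
\begin{equation}\label{arith}
\theta\psi\in\tfrac12\Z\iff\theta\in\bar q\Z,\qquad\text{and the $j\psi$ with $|j|\leq n-1$ are distinct modulo $\Z$.}
\end{equation}
We quote two results on $\W_k=\W_k(\g,f)$.
\begin{itemize}
\item[(A1)] $\W_k$ is lisse \cite{A15}. Hence every simple weak $\W_k$-module is ordinary \cite{ABD}.
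\item[(A2)] For $\lambda\in\Adm$, the reduction $\LL_k(\lambda)=H^0_f(L_k(\lambda))$ is a simple $\W_k$-module, and $Z$ acts on its top space by evaluation at $\lambda+\rho-\psi\gamma$ \cite[Theorem 7.8]{AvE}.
\end{itemize}
The next proposition uses only (A1).

\begin{proposition}\label{prop:upper}
There are at most $\bar q\cdot\sharp\Adm$ simple $\W_k$-modules.
\end{proposition}

\begin{proof}
Let $M$ be a simple module. By (A1), all the twists $S_\theta M$ are ordinary. Let $(P_\theta,a_\theta,b_\theta)$ be their data, and put $Q_\theta=P_\theta/(t^2-a_\theta^2)$. This is an even polynomial of degree $2n-2$. By Lemma \ref{lem:step},
\begin{equation}\label{walk}
a_\theta-b_\theta\in\Z_{>0},\qquad a_{\theta+1}=b_\theta+\psi,\qquad(t^2-a_\theta^2)\,Q_\theta=(t^2-b_\theta^2)\,Q_{\theta+1}.
\end{equation}
All congruences below are modulo $\Z$.

\smallskip\noindent\emph{Step 1: counting classes.}
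Since $a_\theta\equiv b_\theta$, the multiset $\mathcal R$ of the classes of the $2n-2$ roots of $Q_\theta$ does not depend on $\theta$. The numbers $a_\theta\equiv a_0+\theta\psi$ run through exactly $q$ classes.

If $2a_\theta\notin\Z$, then $b_\theta\neq\pm a_\theta$. In this case \eqref{walk} shows that $b_\theta$ is a root of $Q_\theta$ and that $-a_\theta$ is a root of $Q_{\theta+1}$. In particular the class of $a_\theta$ lies in $\mathcal R$.

At most one of the $q$ classes lies in $\frac12\Z/\Z$ if $q=2n-1$, and at most two do if $q=2n$. In both cases at least $2n-2$ classes remain, and all of them lie in $\mathcal R$. So exactly $2n-2$ remain, and $\mathcal R$ contains each of them once and nothing else. Together with \eqref{arith}, this gives:
\begin{itemize}
\item[(i)] $2a_\theta\in\Z$ for exactly one residue class of $\theta$ modulo $\bar q$;
\item[(ii)] if $2a_\theta\in\Z$, then $b_\theta$ is not a root of $Q_\theta$, so $b_\theta=-a_\theta$;
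\item[(iii)] if $2a_\theta\notin\Z$, then $b_\theta$ is the only root of $Q_\theta$ congruent to $a_\theta$.
\end{itemize}
By (i), it suffices to show that at most $\sharp\Adm$ simple modules have $2a_0\in\Z$. Assume from now on that $2a_0\in\Z$.

\smallskip\noindent\emph{Step 2: the weight attached to $M$.}
Define $\mu\in\h^*$ by
\[
b_j=j\psi-\mu_{n-j}\qquad(0\leq j\leq n-1).
\]
Then $a_{j+1}=(j+1)\psi-\mu_{n-j}$ by \eqref{walk}, and $a_0=\mu_n$ by (ii). Thus
\[
a_0-b_0=2\mu_n,\qquad a_j-b_j=\mu_{n-j}-\mu_{n-j+1}\quad(1\leq j\leq n-1).
\]
If $q=2n$, then $2a_n=p-2\mu_1\in\Z$, and (ii) gives $a_n-b_n=p-2\mu_1$.

If $q=2n-1$, then neither $2a_{n-1}$ nor $2a_n$ is an integer, by (i). So $-a_{n-1}$ is a root of $Q_n$. It is congruent to $a_n$, because $a_n+a_{n-1}=p-\mu_1-\mu_2\in\Z$. By (iii), $b_n=-a_{n-1}$, and hence $a_n-b_n=p-\mu_1-\mu_2$.

The numbers \eqref{labels} are therefore the dimensions of the top spaces of $M,S_1M,\dots,S_nM$. Hence $\mu-\rho\in\Adm$.

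\smallskip\noindent\emph{Step 3: $\mu$ determines $M$.}
Passing from $Q_i$ to $Q_{i+1}$ changes only roots congruent to $\pm a_i\equiv a_0\pm i\psi$. Let $1\leq j\leq n-1$. By \eqref{arith}, the roots $\pm b_j$ of $Q_j$ are not affected by the steps with $0\leq i<j$, so they are roots of $Q_0$. These $2n-2$ numbers are distinct, again by \eqref{arith}. Hence $P_0=\prod_{j=0}^{n-1}(t^2-b_j^2)$. So $\mu$ determines the pair $(P_0,a_0)$, which determines $M$.
\end{proof}

\begin{theorem}\label{thm:sub}
The modules $S_\theta\LL_k(\lambda)$ with $\lambda\in\Adm$ and $0\leq\theta<\bar q$ are pairwise non-isomorphic and exhaust the simple $\W_k(\so_{2n+1},\fsub)$-modules.
\end{theorem}

\begin{proof}
They are simple by (A2). By Proposition \ref{prop:upper}, we only need to tell them apart.

On the BRST complex, $J_0$ is the sum of $\epsilon_1$ and a ghost term with integral eigenvalues. So the charges of $S_\theta\LL_k(\lambda)$ lie in $[\lambda]+\theta\psi+\Z$. By \eqref{arith}, they determine $\theta$, and then $[\lambda]$.

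Put $\mu=\lambda+\rho$. The class of $\mu_1$ modulo $\Z$ is now known, and all $\pm\mu_i$ belong to it. By (A2), the central character of $\LL_k(\lambda)$ has the roots $\pm(\mu_i-\gamma_i\psi)$, where $1\leq\gamma_i\leq n-1$. For $1\leq j\leq n-1$, \eqref{arith} shows that the roots congruent to $\mu_1-j\psi$ are exactly the numbers $\mu_i-j\psi$ with $\gamma_i=j$. We thus recover $\{\mu_1,\mu_2\}$ and $\mu_3,\dots,\mu_n$. Since $\mu_1>\mu_2$, we recover $\lambda$.
\end{proof}

\begin{remark}
For the grading $\gamma$, the central character alone does not determine a simple module. When $n=2$ and $\psi=\frac54$, both elements of $\Adm$ give $(t^2-\frac1{16})(t^2-\frac9{16})$. This is why the proof also uses charges.
\end{remark}

\section{Rational case: the principal $\W$-superalgebra}\label{sec:super}

Let $\ell$ be dual to an exceptional level. Then $\W_\ell(\osp_{2|2n})$ is lisse \cite[Corollary 5.19]{CGN}, so its simple weak modules are ordinary. The proof in \cite{ABD} is the same for superalgebras; see \cite{HA}. On a simple ordinary module, $J^-_0$ is semisimple and the positive modes of $J^-$ act locally nilpotently. Such a module is therefore a weight module, and it lies in a single block. We apply Theorem \ref{thm:equiv} to the simple quotients.

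\begin{theorem}\label{thm:super}
The simple $\W_\ell(\osp_{2|2n})$-modules are the $S_\theta\LL^-_\ell(\lambda)$ with $\lambda\in\Adm$ and $0\leq\theta<p$. Each occurs once in this list if $q=2n-1$, and twice if $q=2n$.
\end{theorem}

\begin{proof}
Fix $s\in\{0,\frac12\}$. By Theorem \ref{thm:sub}, the simple $\W_k$-modules with charges in $s+\Z$ are the $\LL_k(\lambda)$ with $[\lambda]=s$. Apply the equivalence $S_\theta\circ\HH^+_{s/\ep}$, and recall that $J^-$ has level $1-q/p$. For every $\theta\in\Z$ we obtain:
\begin{itemize}
\item[$(*)$] the $S_\theta\LL^-_\ell(\lambda)$ with $[\lambda]=s$ are, without repetition, all the simple modules in the block $[(s-\theta)q/p]$.
\end{itemize}
This block depends only on $\theta$ modulo $p$.

Conversely, let $N$ be a simple module, say in the block $[\sigma/\ep]$. By Theorem \ref{thm:equiv}, the block $[\sigma\ep]$ of $\W_k$ contains a simple module. Theorem \ref{thm:sub} then gives $\sigma\ep\in s+\Z+\psi\Z$ for some $s\in\{0,\frac12\}$. Dividing by $\psi$, we get $\sigma/\ep\in(s+\Z)q/p+\Z$. So $N$ lies in one of the blocks in $(*)$ with $0\leq\theta<p$, and the list is complete.

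For fixed $s$, the $p$ blocks in $(*)$ are distinct. If $q$ is odd, the two values of $s$ give disjoint sets of blocks, since $q/2p\notin\frac1p\Z$. If $q$ is even, both values give the blocks indexed by $\frac1p\Z/\Z$. This proves the last assertion.
\end{proof}

\end{document}
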